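\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\lt}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[L-functions and fractal Weyl lower bounds]{L-functions and fractal Weyl lower bounds for Schottky groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma_0$ be a Fuchsian Schottky group whose limit set has dimension $\delta_0>0$. We adjoin to it an explicit isometry of $\hh^4$, depending on one real parameter, and study the abelian $L$-functions of the resulting Schottky group. For almost every parameter and character, some vertical strip contains at least $T^{1+\delta_0/2-\epsilon}$ zeros of height at most $T$, for arbitrarily large $T$. In dimension $3p+1$, with $p\geq5$ odd, $\delta_0/2$ improves to $p\delta_0/(p+1)$, which approaches the fractal Weyl upper bound. These zeros give resonances of the scalar Laplacian two dimensions higher. The proof continues the $L$-function to complex parameters at which polynomially many closed geodesics decouple from all the others.
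\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and results}

Waves on a manifold of infinite volume escape to infinity, and resonances record their frequencies and rates of decay. The fractal Weyl law predicts that the number of slowly decaying modes is governed by the dimension of the set of trapped geodesics. Upper bounds of this kind go back to Sj\"ostrand \cite{Sj}. This paper is about lower bounds.

We work with quotients $X=\Gamma\backslash\hh^d$, where $\Gamma$ is a {\it Schottky group}. This means that we are given $2m$ half-spaces of $\hh^d$, $m\geq2$, with disjoint closures in $\hh^d\cup\partial\hh^d$, and that $\Gamma$ is generated by $m$ orientation preserving isometries, the $i$-th of which maps the exterior of the $i$-th half-space onto the $(m+i)$-th. Such a group is free and convex co-compact. We denote by $\delta(\Gamma)$ the Hausdorff dimension of its limit set. The {\it resonances} of $X$ are the poles of the meromorphic continuation of $(\Delta_X-s(d-1-s))^{-1}$. Let $N_X(A,T)$ be the number of resonances, with multiplicity, in
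\begin{equation}\label{box}
\{\Re(s)\geq -A,\ 0<\Im(s)\leq T\}.
\end{equation}

For $\gamma\in\Gamma\setminus\{1\}$, let $\ell(\gamma)$ be the translation length and $M_\gamma\in SO(d-1)$ the holonomy. The $L$-function of a unitary character $\chi$ is defined for $\Re(s)>\delta(\Gamma)$ by
\begin{equation}\label{euler}
L_\Gamma(s,\chi)=\exp\Big(-\sum_{\gamma}\sum_{k\geq1}\frac1k\,
\frac{\chi(\gamma)^ke^{-sk\ell(\gamma)}}{\det(I-e^{-k\ell(\gamma)}M_\gamma^k)}\Big),
\end{equation}
where $\gamma$ runs over primitive conjugacy classes. The trivial character gives the Selberg zeta function $Z_\Gamma(s)$. We will use two known facts.
\begin{itemize}
\item The non-real zeros of $Z_\Gamma$ are resonances, with the same multiplicities \cite{PP,BO}.
\item The function $L_\Gamma(s,\chi)$ is entire, and for every $A>0$ there is $C>0$ such that
\begin{equation}\label{glz}
\log|L_\Gamma(s,\chi)|\leq C(1+|s|)^{\delta(\Gamma)}\quad\text{for }\Re(s)\geq-A.
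\end{equation}
This is the theorem of Guillop\'e, Lin and Zworski \cite{GLZ}. They state it for $Z_\Gamma$. A unitary character multiplies each branch of their transfer operator by a constant of modulus one, which changes none of their estimates.
\end{itemize}
It follows that $N_X(A,T)=O(T^{1+\delta(\Gamma)})$, and the fractal Weyl conjecture \cite{LSZ,GLZ} says that this is the true order of growth when $A$ is large. The upper bound has been extended to all convex co-compact manifolds \cite{DD}, and improved to the right of $\Re(s)=\delta(\Gamma)/2$ in \cite{Na2,Dy,Cu,So}. It is attained by a closed surface group acting on $\hh^3$, whose limit set is a round circle \cite{DD}. A fractal Weyl law also holds for Walsh models of open quantum maps \cite{NZ}.

For Schottky groups, the lower bounds in strips found in the literature come from trace formulae and fall just short of linear growth, see Guillop\'e--Zworski \cite{GZ} and Jin--Tao \cite{JT}. Jakobson and Naud \cite{JN1} gave explicit strips containing infinitely many resonances. In \cite{JN2}, and with Soares in \cite{JNS}, they produced resonances of large covers by showing that the $L$-functions in a family cannot all be zero-free in a given region. We also work with a family of $L$-functions, but we keep the rank of the group fixed and let the frequency grow.

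\bigskip
Throughout the paper, $\Gamma_0$ is an arbitrary Schottky group acting on $\hh^2$, and $\delta_0=\delta(\Gamma_0)$. It acts on $\hh^d$ preserving a totally geodesic plane. In \S 2.1 we write down an isometry $g_a$ of $\hh^d$ depending on a large real number $a$. We set
$$\Gamma_a=\Gamma_0*\langle g_a\rangle,\qquad L_a(s,\theta)=L_{\Gamma_a}(s,\chi_\theta),\qquad\theta\in\TT=\R/2\pi\mathbb{Z},$$
where $\chi_\theta$ is trivial on $\Gamma_0$ and $\chi_\theta(g_a)=e^{i\theta}$. Let $N_{a,\theta}(A,T)$ be the number of zeros of $L_a(\cdot,\theta)$ in the region (\ref{box}). The simplest case is that of dimension four.

\begin{thm}\label{main1}
Let $d=4$. There exists $a_0$ such that for all $\epsilon>0$ and almost all $(a,\theta)\in(a_0,\infty)\times\TT$, there is $A>0$ with
$$\limsup_{T\to\infty}\frac{N_{a,\theta}(A,T)}{T^{1+\delta_0/2-\epsilon}}=\infty.$$
\end{thm}

The group $\Gamma_0$ need not be arithmetic, and $\delta_0$ may be arbitrarily small. Theorem \ref{main1} is the case $p=1$ of our main result, which also gives explicit strips.

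\begin{thm}\label{main2}
Let $p=1$, or let $p\geq5$ be odd. Set
$$d=3p+1,\qquad \delta^*=\frac{p}{p+1}\,\delta_0.$$
There exists $a_0$ such that $\Gamma_a$ is a Schottky group for $a>a_0$, we have $\delta(\Gamma_a)\to\delta_0$ as $a\to\infty$, and the following holds.
\begin{enumerate}
\item For all $\epsilon>0$ and almost all $(a,\theta)\in(a_0,\infty)\times\TT$, there is $A>0$ with
$$\limsup_{T\to\infty}\frac{N_{a,\theta}(A,T)}{T^{1+\delta^*-\epsilon}}=\infty.$$
\item Let $I\subset(a_0,\infty)$ be a compact interval of positive length, let $\delta=\max_{a\in I}\delta(\Gamma_a)$, and suppose that $A>0$ and
$$0<b<\delta^*-\frac{\delta(\delta-\delta^*)}{A}.$$
Then there is $c>0$ such that for all large $T$, the set of $(a,\theta)\in I\times\TT$ with $N_{a,\theta}(A,T)\geq T^{1+b}$ has measure at least $c$.
\end{enumerate}
\end{thm}

A character can be realized as a rotation of two additional coordinates, and this leads to a statement about the scalar Laplacian.

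\begin{cor}\label{scalar}
Let $\epsilon>0$.
\begin{enumerate}
\item There are a Schottky group $\Gamma\supset\Gamma_0$ acting on $\hh^6$ and $A>0$ such that $N_X(A,T)\geq T^{1+\delta(\Gamma)/2-\epsilon}$ for arbitrarily large $T$.
\item There is a Schottky group $\Gamma\supset\Gamma_0$, acting on some $\hh^d$, such that $\delta(\Gamma)<\delta_0+\epsilon$ and $N_X(1+\epsilon,T)\geq T^{1+\delta(\Gamma)-\epsilon}$ for arbitrarily large $T$.
\end{enumerate}
\end{cor}

These results do not settle the fractal Weyl conjecture. Our groups form special families, the exponent for each fixed group stays below $1+\delta(\Gamma)$, and we obtain nothing for the surface $\Gamma_0\backslash\hh^2$ itself.

Here is the idea of the proof. A closed geodesic which uses $g=g_a$ only in the forward direction is a cyclic word $w_0gw_1g\cdots$, with $w_j\in\Gamma_0$. The isometry $g$ moves the two spatial coordinates of $\hh^2$ out of the reach of $\Gamma_0$ and returns them $p$ steps later. As a result, the length contains a small term which compares $w_j$ with $w_{j+p}^{-1}$. At height $T$, giving imaginary parts to $a$ and $\theta$ turns this term into a heavy penalty on all words except those with $w_{j+p}=w_j^{-1}$ for every $j$. About $T^{\delta^*}$ closed geodesics survive. They do not interact, so each contributes the zeros of its own Euler factor. Since no geodesic gains much weight along the deformation, a two-constants argument carries the information back to real parameters.

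Deducing generic lower bounds from one good complex parameter is a known strategy. It underlies Herman's bound for Lyapunov exponents \cite{He}. Christiansen \cite{Ch} introduced it for resonances, and it was applied to manifolds hyperbolic near infinity in \cite{BCHP} and to transfer operators by Naud \cite{Na1}. The last three works concern global orders of growth. To count in a strip, we let the complex parameter depend on the height.

In \S 2 we define the groups, estimate the lengths of closed geodesics and set up transfer operators. In \S 3 we find zeros at complex parameters. In \S 4 we return to real parameters and prove the results above.

\section{Coding and transfer operators}

In this section, implied constants depend only on $\Gamma_0$ and $p$, except in Lemma \ref{ruelle}. The number $a_0$ will be increased finitely many times, depending only on $\Gamma_0$ and $p$.

\subsection{The groups $\Gamma_a$}
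We use the hyperboloid model in
$$\R^{1,d}=\R o\oplus V_1\oplus\dots\oplus V_p\oplus F.$$
Each $V_i$ is a copy of the Euclidean plane, and $F$ has an orthonormal basis $f_1,\dots,f_{p+1}$. We write $y^0$ for the coordinate of $y$ along $o$, $|y|$ for the Euclidean norm, and $\langle\cdot,\cdot\rangle$ for the Lorentz form with $\langle o,o\rangle=1$, extended bilinearly to complex vectors.

The group $\Gamma_0$ acts on $V=\R o\oplus V_1$ and trivially on the other summands. We conjugate it so that $o$ lies outside the closures of its Schottky half-planes. For $w\in\Gamma_0$ set
$$c(w)=(wo)^0=\cosh\operatorname{dist}(o,wo).$$
Then $\|w\|\leq2c(w)$, and $c(w)\geq c_*$ for all $w\neq1$, for some $c_*>1$. By \cite{Su},
\begin{equation}\label{orbit}
\#\{w\in\Gamma_0: c(w)\leq x\}\asymp x^{\delta_0}\qquad(x\geq1).
\end{equation}

Set $\alpha=a-1$ if $p=1$ and $\alpha=a$ otherwise, and let $\beta=\sqrt{\alpha^2-1}$. Let $B$ be the boost
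$$o\mapsto\alpha o+\beta f_1,\qquad f_1\mapsto\beta o+\alpha f_1,$$
which fixes the other coordinates. Let $O$ be the following orthogonal map. It fixes $o$, maps $V_i$ to $V_{i+1}$ by the identity for $i<p$, and maps $V_p$ to $V_1$ by minus the identity. If $p=1$, it acts on $F$ by $f_1\mapsto f_2\mapsto-f_1$. If $p\geq5$, it acts by $f_j\mapsto f_{j+1}$ for $j\neq p\pm1$ and
$$f_{p-1}\mapsto-\sin\psi\,f_1+\cos\psi\,f_p,\qquad f_{p+1}\mapsto-\cos\psi\,f_1-\sin\psi\,f_p,$$
where $\psi=\arcsin(\beta^{-2})$. We put $\psi=0$ if $p=1$. Finally, we define
$$g=g_a=BO.$$
Since $p$ is odd, $g_a$ preserves orientation. It depends holomorphically on $a$ in the sector $\mathcal S=\{|a|>a_0/2,\ |\arg a|<1\}$. With $n_+=o+f_1$ and $n_-=o+f_{p+1}$, we have for $\eta=\pm1$
\begin{equation}\label{rankone}
g^\eta y=a\langle y,n_{-\eta}\rangle\,n_\eta+O(|y|).
\end{equation}

The Schottky half-planes of $\Gamma_0$ extend orthogonally to half-spaces of $\hh^d$. Their closures are disjoint, and they avoid the ideal points $n_\pm$, which project to $o$. For real $a$, the isometry $g$ pairs the half-spaces of points closer to $g^{-1}o$, respectively $go$, than to $o$. These shrink to $n_-$ and $n_+$ as $a\to\infty$. Hence $\Gamma_a=\Gamma_0*\langle g_a\rangle$ is a Schottky group for $a>a_0$.

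Let $P$ and $\pi$ be the orthogonal projections onto $V$ and $\R o$, and let $Q=I-P$. The operator $K_j=Pg(Qg)^jP$ on $V$ describes a vector which leaves $V$ and first returns after $j+1$ steps.

\begin{lem}\label{returns}
For $a\in\mathcal S$ we have $\|Pg(Qg)^{p+2}\|=O(|a|^2)$ and, as polynomials in $z$,
$$\sum_{j=0}^{p+1}K_jz^j=a\pi-z^{p-1}I_V-\beta^2\cos^2\psi\;z^{p+1}\pi.$$
\end{lem}

\noindent{\it Proof.} A vector of $V_1$ returns to $V_1$ at the $p$-th step, with its sign changed. The vector $o$ is sent to $\alpha o+\beta f_1$, and $\beta f_1$ then travels along the $f_j$. If $p\geq5$, it returns $-\beta^2\sin\psi\,o=-o$ at step $p$, nothing at step $p+1$, and $-\beta^2\cos^2\psi\,o$ at step $p+2$. If $p=1$, it returns $-\beta^2o$ at step $3$, and $\alpha=a-1$. This gives the identity.

A factor $g$ has entries of size $|a|$ only in the rows of $o$ and $f_1$. Starting from $f_1$, at least $\max(2,p-1)$ steps are needed to reach $o$ or $f_1$ again. So each term in an entry of $Pg(Qg)^{p+2}$, a product of $p+3$ factors, contains at most two large entries. $\square$

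\subsection{The roof function}
Let $\Sigma$ be the set of sequences $x=((w_j,\eta_j))_{j\geq0}$ in $\Gamma_0\times\{\pm1\}$ such that $w_{j+1}\neq1$ whenever $\eta_j\neq\eta_{j+1}$, and let $\sigma$ be the shift. To a point with $\sigma^mx=x$ we attach
$$\gamma_x=w_0g^{\eta_0}\cdots w_{m-1}g^{\eta_{m-1}}.$$
Primitive periodic orbits then correspond bijectively to the primitive conjugacy classes of $\Gamma_a$ which do not meet $\Gamma_0$. We write $c_j=c(w_j)$.

\begin{lem}\label{roof}
There is a function $r(x,a)$ on $\Sigma\times\mathcal S$, holomorphic in $a$ and real for real $a$, with the following properties.
\begin{enumerate}
\item $r(x,a)=\log a+\log c_0+\log(1-\one_{\eta_0\neq\eta_1}/c_1)+O(1/|a|)$.
\item If $x$ and $x'$ have the same first $n\geq2$ letters, then $|r(x,a)-r(x',a)|\leq(C/|a|)^{n-1}$.
\item If $\sigma^mx=x$ and $a$ is real, then $\ell(\gamma_x)=\sum_{j<m}r(\sigma^jx,a)$. Moreover $\det(I-e^{-\ell(\gamma_x)}M_{\gamma_x})^{-1}$ extends to a holomorphic function $\Delta_x(a)=1+O((C/|a|)^m)$ on $\mathcal S$.
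\end{enumerate}
\end{lem}

\noindent{\it Proof.} Write $[y]=y/y^0$, and let $U_\eta$ be a ball of small fixed radius around $n_\eta$ in the complex affine space $\{y^0=1\}$. Let $y\in U_{\eta'}$ and $w\in\Gamma_0$, with $w\neq1$ if $\eta\neq\eta'$. Then
$$\langle wy,n_{-\eta}\rangle=c(w)-\one_{\eta\neq\eta'}+O(c(w)|y-n_{\eta'}|),$$
which has modulus comparable to $c(w)$. By (\ref{rankone}), the map $y\mapsto[g^\eta wy]$ sends $U_{\eta'}$ holomorphically to within $O(1/|a|)$ of $n_\eta$. By Cauchy's estimates it is $(C/|a|)$-Lipschitz on the ball of half the radius. Therefore
$$\xi(x)=\lim_{j\to\infty}[g^{\eta_0}w_1g^{\eta_1}\cdots w_jn_{\eta_j}]=n_{\eta_0}+O(1/|a|)$$
exists and is holomorphic in $a$. Put $y(x)=[w_0\xi(x)]$ and define $r$ by
\begin{equation}\label{cocycle}
w_0g^{\eta_0}y(\sigma x)=e^{r(x,a)}y(x).
\end{equation}
Thus $e^r=(w_0\xi(x))^0\,(g^{\eta_0}y(\sigma x))^0$, which gives (1) and fixes the logarithm. When the first two letters are fixed, $r$ is a holomorphic function of $\xi(\sigma x)\in U_{\eta_1}$ with bounded oscillation. So (2) follows from the contraction.

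If $\sigma^mx=x$, then $\xi(x)$ is a fixed point of the projective action of $w_0^{-1}\gamma_xw_0$, and the differential $D$ there has norm at most $(C/|a|)^m$. For real $a$, the fixed point is attracting, so (\ref{cocycle}) gives the formula for $\ell=\ell(\gamma_x)$. The eigenvalues of $D$ are then $e^{-2\ell}$ and those of $e^{-\ell}M_{\gamma_x}$. We take $\Delta_x=(1-e^{-2\ell})/\det(I-D)$, with $\ell$ continued holomorphically. $\square$

\bigskip
We write $\partial=a\,d/da$. For real $a>a_0$ we have $r\geq1$ and $|\partial r|\leq2$. Since $\delta(\Gamma_a)$ is the abscissa of convergence of $\sum_\gamma e^{-s\ell(\gamma)}$, it is continuous in $a$, and this series converges locally uniformly on $\{(s,a):s>\delta(\Gamma_a)\}$. By (1), the series converges as soon as $s>\delta_0$ and $2\sum_w(a\,c(w)/C)^{-s}<1$. Hence $\delta(\Gamma_a)\to\delta_0$ as $a\to\infty$.

We need much finer information when all the signs are $+1$. Set
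$$k_j=c(w_jw_{j+p}),\qquad q_j=\frac1{c_jc_{j+1}\cdots c_{j+p}}.$$
Note that $k_j=1$ if $w_{j+p}=w_j^{-1}$, and $k_j\geq c_*$ otherwise. Set also
$$\phi_1(a)=\alpha a^{-p-1},\qquad\phi_2(a)=\beta^2\cos^2\psi\;a^{-p-2}.$$
Both functions are $a^{-p}(1+O(1/|a|))$.

\begin{lem}\label{fine}
Suppose that $\eta_j=1$ for all $j$. Then for $a\in\mathcal S$,
$$r(x,a)=\log a+\log c_0-\phi_1(a)k_0q_0-\phi_2(a)q_1+\mathcal R,$$
where $\mathcal R=O(|a|^{-p-1}(k_0q_0+q_1))$. If moreover, for some $Y\geq1$,
\begin{equation}\label{regular}
k_j=1\quad\text{and}\quad\tfrac12\leq Y^{p+1}q_j\leq2\qquad(0\leq j\leq p+2),
\end{equation}
then $\mathcal R=O(|a|^{-p}Y^{-p-2})$.
\end{lem}

\noindent{\it Proof.} Rescale the vectors $y(\sigma^jx)$ to vectors $y_j$ with $y_j=w_jgy_{j+1}$, and define $h_j$ by $y_j^0=ac_j(1+h_j)y_{j+1}^0$. The previous proof shows that
$$h_j=O(1/|a|),\qquad|y_j|=O(|y_j^0|),\qquad|Qy_j|=O(|y_j^0|/c_j).$$
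As $\Gamma_0$ acts trivially on the range of $Q$, we have $Qy_j=Qgy_{j+1}$. Iterating this,
$$Pgy_1=\sum_{j=0}^{p+1}K_jPy_{j+1}+Pg(Qg)^{p+2}y_{p+3}.$$
Apply $w_0$, take the coordinate along $o$, and use Lemma \ref{returns} together with $Py_p=w_pPgy_{p+1}$. We get
$$y_0^0=ac_0y_1^0-(w_0w_pPgy_{p+1})^0-\beta^2\cos^2\psi\;c_0y^0_{p+2}+O(|a|^2c_0|y_{p+3}^0|).$$
Division by $ac_0y_1^0$ gives
\begin{equation}\label{h0}
h_0=-\frac{\phi_1q_0\,(w_0w_pv)^0}{\prod_{j=1}^p(1+h_j)}-\frac{\phi_2q_1}{\prod_{j=1}^{p+1}(1+h_j)}+O\Big(\frac{q_1}{|a|^{p+1}c_{p+2}}\Big),
\end{equation}
where $v=Pgy_{p+1}/(\alpha y^0_{p+1})$. The $f_{p+1}$-coordinate of $[y_{p+1}]$ is $O(1/|a|)$, so (\ref{rankone}) gives $v=o+O(1/|a|)$. Hence $(w_0w_pv)^0=k_0(1+O(1/|a|))$. The first claim follows, because $r=\log a+\log c_0+\log(1+h_0)$.

Now assume (\ref{regular}). For $j\leq p+1$ we have $c_{j+1}/c_j=c_{j+p+1}/c_j=q_j/q_{j+1}\asymp1$. Thus $c_j\asymp Y$ for $j\leq p+2$. The first claim gives $h_j=O(1/Y)$ for $j\leq p+1$. Finally $w_0w_p=1$, and $v^0=1+O(1/c_{p+1})$ by the bound on $Qy_{p+1}$. Inserting these facts in (\ref{h0}) proves the second claim. $\square$

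\subsection{Transfer operators and analytic continuation}
We fix constants depending only on $p$:
$$C_p=8(p+1),\qquad\Lambda=3e^{3C_p}+1,\qquad\varrho=\frac1{10\Lambda^2}.$$
Give $\Sigma$ the metric $\varrho^{n}$, where $n$ is the number of common initial letters. Let $\mathcal B$ be the Banach algebra of bounded Lipschitz functions, with norm $\|f\|=\sup|f|+\operatorname{Lip}(f)$.

Let $W:\Sigma\to\C$ be a weight. For an admissible word $v$ of length $k$, set $W_v(x)=\prod_{j<k}W(\sigma^j(vx))$ if $vx\in\Sigma$, and $W_v(x)=0$ otherwise. Define
$$\lt f(x)=\sum_{\sigma x'=x}W(x')f(x'),\qquad Z_m=\sum_{\sigma^mx=x}\ \prod_{j<m}W(\sigma^jx).$$
The next lemma is a weak form of results of Haydn \cite{Ha} and Ruelle \cite{Ru}. We include a proof adapted to our infinite alphabet.

\begin{lem}\label{ruelle}
Let $W$ depend holomorphically on a parameter in a domain $\Omega\subset\C^2$, and assume that
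\begin{equation}\label{hyp}
\sum_{|v|=k}\sup_\Omega\|W_v\|\leq C_W\Lambda^k\qquad(k\geq1).
\end{equation}
Then there is a holomorphic function $\mathcal D$ on $\Omega$ which vanishes exactly where $1$ is an eigenvalue of $\lt:\mathcal B\to\mathcal B$, and which equals $\exp(-\sum_mZ_m/m)$ wherever this series converges absolutely.
\end{lem}

\noindent{\it Proof.} For each word $v$ choose a point $x_v\in\Sigma$ beginning with $v$. The operator $\mathcal N_kf=\sum_{|v|=k}f(x_v)W_v$ is nuclear. Since
$$(\lt^k-\mathcal N_k)f=\sum_{|v|=k}W_v\cdot(f(v\,\cdot)-f(x_v)),$$
we have
\begin{equation}\label{approx}
\|\lt^k-\mathcal N_k\|\leq3C_W(\varrho\Lambda)^k.
\end{equation}
So the essential spectral radius of $\lt$ is at most $\varrho\Lambda$. Near a given parameter, choose a circle centered at $0$, of radius between $\varrho\Lambda$ and $2\varrho\Lambda$, which avoids the spectrum. Let $\Pi$ be the spectral projector for its exterior. It is holomorphic and of finite rank, and $\|(I-\Pi)\lt^j\|=O((2\varrho\Lambda)^j)$ locally uniformly.

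Let $m\geq2$ and $k=\lfloor m/2\rfloor$. Denoting by $v$ the first $k$ letters of $v'$, we have
$$\sum_{|v|=k}(\lt^{m-k}W_v)(x_v)=\sum_{|v'|=m}W_{v'}(x_v)=Z_m+O(\varrho^k\Lambda^m).$$
On the left, split $\lt^{m-k}$ using $I=(I-\Pi)+\Pi$. The first part contributes $O((2\varrho\Lambda)^{m-k}\Lambda^k)$. The second contributes
$$\Tr(\Pi\lt^{m-k}\mathcal N_k)=\Tr(\Pi\lt^m)+O(\varrho^k\Lambda^m),$$
by (\ref{approx}). Our choice of $\varrho$ now gives $Z_m-\Tr(\Pi\lt^m)=O(2^{-m})$. We set
$$\mathcal D=\det(I-\Pi\lt)\exp\Big(-\sum_{m\geq1}\frac{Z_m-\Tr(\Pi\lt^m)}m\Big).$$
This is the value at $\lambda=1$ of the holomorphic extension of $\exp(-\sum\lambda^mZ_m/m)$ to $|\lambda|<2$. It is therefore independent of the circle and has the stated properties. $\square$

\section{Zeros of $L$-functions at complex parameters}

In this section we find a complex deformation which keeps the Euler product bounded and creates many zeros. Fix a compact interval $I\subset(a_0,\infty)$ and numbers
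$$0<\epsilon<\tfrac13,\qquad\delta'>\max_{a\in I}\delta(\Gamma_a),\qquad R>\delta'+2.$$
Constants may now depend on these data. Let $T$ be large, and let $t\in[T,2T]$, $a\in I$, $\theta\in\TT$. All estimates are uniform in $t,a,\theta$ and $x\in\Sigma$, and $o(1)$ refers to $T\to\infty$.

Put $H=(\log T)^2$. By (\ref{orbit}) and the pigeonhole principle, there is a number $Y\asymp T^{(1-\epsilon)/(p+1)}$, independent of $(t,a,\theta)$, such that
\begin{equation}\label{alphabet}
\mathcal A=\{w\in\Gamma_0: Y\leq c(w)\leq Y(1+1/H)\}\quad\text{satisfies}\quad\#\mathcal A\gg Y^{\delta_0}/H.
\end{equation}
Let $\nu_i=-\partial\phi_i(a)=pa^{-p}(1+O(1/a))$ and $\nu=\nu_1+\nu_2$. Then $\lambda_i=\nu_i/\nu$ lies in $[\frac13,\frac23]$. Define
\begin{equation}\label{taumu}
\tau=\frac{HY^{p+1}}{t\nu},\qquad\mu=t\tau+H+(p+1)H\log(aY).
\end{equation}
Note that $\tau\asymp HT^{-\epsilon}$ and $H=o(t\tau)$. For $\zeta$ in the half-disc $\mathcal H=\{\Re\zeta\geq0,\ |\zeta|\leq R\}$, we consider
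$$\mathcal F(z,\zeta)=L_{ae^{-i\tau\zeta}}\big(it+z+(p+1)H\zeta,\ \theta-i\mu\zeta\big).$$
The right side means the series (\ref{euler}), with each term continued by Lemma \ref{roof}. When $\zeta$ is imaginary, it is an actual $L$-function.

\begin{propo}\label{complex}
For all large $T$ we have the following.
\begin{enumerate}
\item For $\zeta\in\mathcal H$, $\Re z\geq\delta'$ and $|z|\leq R$, the series for $\log\mathcal F(z,\zeta)$ converges absolutely and uniformly, and its sum is $O(1)$.
\item The function $\mathcal F(\cdot,1)$ extends holomorphically to
$$\mathcal O=\{|z|<R,\ \Re z>-3C_p/\log T\},$$
and has $\gg T^{(1-\epsilon)\delta^*}H^{-p}$ zeros in the disc $|z|\leq2C_p/\log T$.
\end{enumerate}
\end{propo}

\subsection{The size of the weights}
The term of $\log\mathcal F$ attached to a point with $\sigma^mx=x$ is $-m^{-1}\Delta_x\exp\sum_{j<m}\Psi(\sigma^jx)$, where
$$\Psi(x)=-\big(it+z+(p+1)H\zeta\big)\,r(x,ae^{-i\tau\zeta})+\eta_0(i\theta+\mu\zeta).$$
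Let $D(x)$ be the mean of $\Re\partial r(x,\cdot)$ as the logarithm of the parameter runs along the segment from $\log a+\tau\Im\zeta$ to $\log a-i\tau\zeta$. Since $r$ is real at real parameters,
$$\Im r(x,ae^{-i\tau\zeta})=-\tau D(x)\Re\zeta,\qquad\Re r(x,ae^{-i\tau\zeta})=r(x,a)+O(\tau).$$
As $H\tau=o(1)$, we obtain for $|z|\leq R$ and $\zeta\in\mathcal H$
\begin{equation}\label{repsi}
\Re\Psi(x)=-r(x,a)\Re z-G(x)\Re\zeta+o(1),
\end{equation}
where
$$G(x)=(p+1)H\,r(x,a)+t\tau D(x)-\eta_0\mu.$$

We compare $G$ with a non-negative function. Set $S_j=Y^{p+1}q_j$, $\iota_j=\one_{\eta_j=-1}$, and
$$E_j=\lambda_1(k_j-1)S_j+(S_j-\log S_j-1)\geq0.$$
There is $E_*>0$, depending only on $c_*$, such that $E_j\leq E_*$ forces $k_j=1$ and $\frac12\leq S_j\leq2$. Define
$$G_0(x)=H\big((p+1)\log(c_0/Y)-1+\lambda_1k_0S_0+\lambda_2S_1\big)+2\mu\iota_0,$$
$$\mathcal E(x)=\frac H{p+3}\sum_{j=0}^{p+2}E_j+2\mu(1-\varrho)\sum_{j\geq0}\varrho^j\iota_j.$$

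\begin{lem}\label{energy}
The functions $G_0$ and $\mathcal E$ have the same sum along every periodic orbit, and
$$|G(x)-G_0(x)|\leq\tfrac12\mathcal E(x)+o(1).$$
\end{lem}

\noindent{\it Proof.} Along a periodic orbit, $(p+1)\sum\log(c_j/Y)=-\sum\log S_j$. Since $\lambda_1+\lambda_2=1$, both sums equal $\sum(HE_j+2\mu\iota_j)$.

For the inequality, suppose first that all signs are $+1$. The bounds on $\mathcal R$ in Lemma \ref{fine} hold on $\mathcal S$. By Cauchy's estimates they also hold for $\partial\mathcal R$ near $I$. Moreover $-\partial\phi_i=\nu_i(1+O(\tau))$ on the segment defining $D$, and $t\tau\nu_iq_j=H\lambda_iS_j$. With the choice (\ref{taumu}) of $\mu$, this gives
$$|G-G_0|\leq(C/a+o(1))\,H\,(k_0S_0+S_1),$$
where $C$ depends only on $\Gamma_0$ and $p$. We have $k_0S_0+S_1\leq5(1+E_0+E_1)$. So if $E_j>E_*$ for some $j\leq p+2$, then $|G-G_0|$ is at most half of the first term of $\mathcal E$, provided $a_0$ is large. Otherwise (\ref{regular}) holds, and the second bound of Lemma \ref{fine} gives
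$$|G-G_0|=O(H\tau+H/Y)=o(1).$$

In general, let $x^+$ be obtained from $x$ by making all signs $+1$. This changes none of the $E_j$. Let $j$ be the first index with $\eta_j=-1$. By Lemma \ref{roof} and Cauchy's estimates, for $a_0$ large,
$$|r(x,a)-r(x^+,a)|=O(\varrho^j),\qquad|D(x)-D(x^+)|\leq(C/a)^{\max(1,j-1)}\leq\varrho^j/10.$$
The terms $-\eta_0\mu$ in $G$ and $2\mu\iota_0$ in $G_0$ change by the same amount. So the values of $G-G_0$ at $x$ and $x^+$ differ by at most $\mu\varrho^j/5$, which is less than half of the second term of $\mathcal E(x)$. $\square$

\subsection{Proof of Proposition \ref{complex}}
By Lemma \ref{energy}, the sum of $G$ along a periodic orbit of period $m$ is at least $-o(1)m$. Since $\ell(\gamma_x)\geq m$, formula (\ref{repsi}) shows that
$$\Big|\exp\sum_{j<m}\Psi(\sigma^jx)\Big|\leq e^{-(\Re z-o(1))\ell(\gamma_x)},$$
with the length taken at the real parameter $a$. Classes which meet $\Gamma_0$ obey the same bound, because $\Re\zeta\geq0$. This proves (1). For (2) we set $\zeta=1$ and proceed in three steps.

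\bigskip\noindent{\it Step 1: splitting the weight.}
For $z\in\mathcal O$ let $W=\exp(\Psi+G_0-\mathcal E)$. It has the same products along periodic orbits as $e^\Psi$. By (\ref{repsi}) and Lemma \ref{energy},
\begin{equation}\label{size}
-\tfrac32\mathcal E-o(1)\leq\log|W|+r(x,a)\Re z\leq-\tfrac12\mathcal E+o(1).
\end{equation}
Let
$$\mathcal G=\{x\in\Sigma:\ \eta_0=\dots=\eta_p=1,\ E_0\leq E_*\}.$$
Membership in $\mathcal G$ depends only on the first $p+1$ letters. It implies $w_0=w_p^{-1}$ and $c_0\cdots c_p\leq2Y^{p+1}\leq T$. In particular, {\it every point of $\Sigma$ has at most one preimage in $\mathcal G$}.

On $\mathcal G$, (\ref{size}) gives $|W|\leq\Lambda-1$. Off $\mathcal G$ we have $\mathcal E\gg H(1+E_0)$, and always $E_0\geq\log(c_0/Y^{p+1})-1$. By (\ref{size}) and (\ref{orbit}), it follows that off $\mathcal G$
$$|W(x)|\leq\mathfrak m_1(w_0),\qquad\text{where}\quad\sum_{w\in\Gamma_0}\mathfrak m_1(w)\leq T^Ce^{-cH}$$
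for some $c>0$. This last quantity is smaller than any negative power of $T$.

For $|u|<2$ consider the weight $W^u=W\cdot(\one_{\mathcal G}+u\one_{\Sigma\setminus\mathcal G})$, with transfer operator $\lt_{z,u}$. It is bounded by $\mathfrak m=(\Lambda-1)\one_{\mathcal G}+2\mathfrak m_1(w_0)$. This function depends on $p+1$ letters, and its sum over the preimages of any point is at most $\Lambda$. The sum over the first letter of its supremum over the other letters is at most $T^C$. Summing over the letters of a word from the left, and using the latter bound for the last $p$ of them, we get
$$\sum_{|v|=k}\sup\mathfrak m_v\leq T^C\Lambda^k.$$
If $x$ and $x'$ share $n\geq2p+3$ initial letters, the exponent defining $W$ varies by at most $T^C\varrho^n$ between them, by Lemma \ref{roof}. Then $|W^u(x)-W^u(x')|\leq T^C\varrho^n\mathfrak m(x)$. Hence $\|W^u_v\|\leq T^C\sup\mathfrak m_v$, and (\ref{hyp}) holds with $C_W=T^C$. In the same way,
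\begin{equation}\label{small}
\|\lt_{z,u}-\lt_{z,0}\|\leq T^Ce^{-cH}.
\end{equation}

Let $\mathcal D(z,u)$ be the function given by Lemma \ref{ruelle}. For $\Re z\geq\delta'$, the series for $\log\mathcal F(z,1)$ and $\log\mathcal D(z,1)$ differ by two sums. The first runs over the classes of $\Gamma_0$, and converges on $\mathcal O$ because $H$ is large. The second carries the factors $\Delta_x-1=O(\varrho^m)$, and converges on $\mathcal O$ by (\ref{hyp}). Thus $\mathcal F(\cdot,1)$ extends to $\mathcal O$ and has the same zeros there as $\mathcal D(\cdot,1)$.

\bigskip\noindent{\it Step 2: the case $u=0$.}
Let $\mathcal P$ be the set of $x\in\Sigma$ such that $\eta_j=1$, $w_{j+p}=w_j^{-1}$ and $c_j\leq T$ for all $j$. It consists of at most $T^C$ points, with periods dividing $2p$, and each is determined by its first $p$ letters. Every periodic orbit contained in $\mathcal G$ lies in $\mathcal P$. Therefore
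$$\mathcal D(z,0)=\prod_{\gamma}(1-W_\gamma e^{-z\ell_\gamma}).$$
Here $\gamma$ runs over the primitive orbits in $\mathcal P$, $W_\gamma$ is the product of $W^0$ along $\gamma$ at $z=0$, and $\ell_\gamma$ is the sum of $r(\cdot,ae^{-i\tau})$ along $\gamma$. We have $1\ll|\ell_\gamma|\ll\log T$.

At least $(\#\mathcal A)^p/2p$ of these orbits have all their letters in $\mathcal A$, since $\mathcal A$ is closed under inversion. On such an orbit $k_j=1$ and $S_j=1+O(1/H)$. So it lies in $\mathcal G$ and $\mathcal E=O(1/H)$ along it. By (\ref{size}), $|W_\gamma|=1+o(1)$. Also $|\ell_\gamma|\geq\log Y\geq(\log T)/(2p+2)$. The corresponding factor thus vanishes at a point with
$$|z|\leq\frac{\pi+o(1)}{|\ell_\gamma|}<\frac{C_p}{\log T}.$$
By (\ref{alphabet}), $\mathcal D(\cd,0)$ has $\gg T^{(1-\epsilon)\delta^*}H^{-p}$ zeros in this disc.

The finite product has at most $T^C$ zeros in the unit disc. We can therefore choose a circle $\mathcal C$ centered at $0$, of radius between $C_p/\log T$ and $2C_p/\log T$, on which
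\begin{equation}\label{circle}
|1-W_\gamma e^{-z\ell_\gamma}|\geq T^{-C}\quad\text{for all }\gamma.
\end{equation}

\bigskip\noindent{\it Step 3: stability.}
We claim that $\|(I-\lt_{z,0})^{-1}\|\leq T^C$ for $z\in\mathcal C$. The subspace $\mathcal B_0$ of functions vanishing on $\mathcal P$ is invariant under $\lt_{z,0}$. If $W^0_v$ is not identically zero, then $v$ begins a point of $\mathcal P$, which we may take as $x_v$. With this choice $\mathcal N_k$ vanishes on $\mathcal B_0$. By (\ref{approx}) and a Neumann series, $I-\lt_{z,0}$ has an inverse on $\mathcal B_0$ of norm at most $T^C$.

On $\mathcal B/\mathcal B_0=\C^{\mathcal P}$, the operator $\lt_{z,0}$ is a weighted permutation, with weights bounded by $\Lambda$ and cycles of length at most $2p$. By (\ref{circle}), $I-\lt_{z,0}$ has an inverse there of norm at most $T^C$, for the supremum norm. Functions on $\mathcal P$ extend to $\Sigma$ as functions of the first $p$ letters, with norm increased by a bounded factor, and $\|\lt_{z,0}\|\leq T^C$. The claim follows.

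By (\ref{small}), $I-\lt_{z,u}$ is then invertible for $z\in\mathcal C$ and $0\leq u\leq1$, so $\mathcal D(z,u)\neq0$ there. By the argument principle, $\mathcal D(\cdot,1)$ and $\mathcal D(\cdot,0)$ have the same number of zeros inside $\mathcal C$. $\square$

\section{Existence of zeros at real parameters}

\subsection{Large values and zeros}
We first record that a function of polynomial order with few zeros cannot be very large.

\begin{lem}\label{three}
Let $0<R_1<R_2<R_3$ and $\log(R_2/R_1)/\log(R_3/R_1)<\kappa<1$. Let $f$ be entire, with $|\log|f||\leq C_0$ on $|z|\leq R_1$ and $\log|f|\leq M$ on $|z|\leq R_3$, where $M\geq1$. If $f$ has $n$ zeros in $|z|<R_3$, then
$$\log|f(z)|\leq C(1+n)^{1-\kappa}(M+n)^\kappa\quad\text{for }|z|\leq R_2,$$
where $C$ depends only on $C_0$, $\kappa$ and the radii.
\end{lem}

\noindent{\it Proof.} On $|z|<R_3$ write $f=\mathfrak be^h$, where $\mathfrak b$ is a Blaschke product of degree $n$ and $h(0)$ is real. Then $\Re h\leq M$. The zeros lie outside $|z|\leq R_1$, so $|\Re h|=O(1+n)$ on any fixed smaller disc. By the Borel--Carath\'eodory inequality, $|h|=O(1+n)$ on $|z|\leq R_1'$ and $|h|=O(M+n)$ on $|z|\leq R_3'$, for any fixed $R_1'<R_1$ and $R_3'<R_3$. Take these radii close to $R_1$ and $R_3$, and apply the three circles theorem to $h$. $\square$

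\bigskip
Let $I$ and $\delta$ be as in Theorem \ref{main2}. Fix $0<\epsilon<\frac13$, $0<\rho<1$ and $z_1>\delta+3$, and set
$$\delta'=\delta+\rho,\qquad R_1=z_1-\delta',\qquad R_2=z_1+\rho.$$
Given $T$, we say that a real triple $(t,a,\theta)$ is {\it large} if
$$\max_{|z-z_1|\leq R_2}\log|L_a(it+z,\theta)|>T^{\delta^*-\epsilon}.$$

\begin{propo}\label{large}
There is $c>0$ such that for every interval $J\subset I$ and all $T\geq T(J)$, the large triples in $[T/2,3T]\times J\times\TT$ have measure at least $cT|J|$.
\end{propo}

\noindent{\it Proof.} Choose $\omega>0$ with $R_1^{2\omega}R_2^{1-2\omega}>z_1+\rho/2$. Choose $R>3z_1$ so that the circular part of $\partial\mathcal H$ has harmonic measure less than $\omega$, as seen from $\zeta=1$. Fix $(t,a,\theta)\in[T,2T]\times I\times\TT$. For $y\in[-R,R]$, the function $\mathcal F(\cdot,iy)$ is the $L$-function attached to the real triple
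$$\Phi_y(t,a,\theta)=\big(t+(p+1)Hy,\ ae^{\tau y},\ \theta+\mu y\big).$$
We claim that this triple is large for a set of $y$ of measure at least $\omega$.

Suppose not, and expand $\mathcal F(z,\zeta)=\sum_j\mathcal F_j(\zeta)(z-z_1)^j$. By Proposition \ref{complex}(1), the $\mathcal F_j$ are continuous on $\mathcal H$, holomorphic inside, and bounded by $CR_1^{-j}$. The harmonic measure of $\mathcal H$ at $1$ has density at most $1/\pi$ on the diameter. So by our assumption,
$$|\mathcal F_j|\leq\exp(T^{\delta^*-\epsilon})R_2^{-j}$$
on a part of $\partial\mathcal H$ of harmonic measure at least $1-2\omega$. Subharmonicity of $\log|\mathcal F_j|$ gives
$$|\mathcal F_j(1)|\leq C\exp(T^{\delta^*-\epsilon})(z_1+\rho/2)^{-j}.$$
Hence $\mathcal F(\cdot,1)$ extends to $|z-z_1|\leq z_1+\rho/4$ and is $O(\exp(T^{\delta^*-\epsilon}))$ there. It is bounded below at $z_1$, so by Jensen's formula it has $O(T^{\delta^*-\epsilon})$ zeros in $|z-z_1|\leq z_1+\rho/8$. This extension agrees with that of Proposition \ref{complex}(2), since the two domains are convex. As $\delta^*<1$, we have a contradiction for large $T$, and the claim is proved.

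The numbers $\tau$ and $\mu$ do not depend on $\theta$, and $\partial\tau=O(\tau)$. So each $\Phi_y$ is injective, with Jacobian $1+o(1)$. If $J'$ is the middle half of $J$, then $\Phi_y$ maps $[T,2T]\times J'\times\TT$ into $[T/2,3T]\times J\times\TT$ for large $T$. We integrate the claim over $[T,2T]\times J'\times\TT$ and apply Fubini's theorem. $\square$

\subsection{Proof of the main results}
The constant in (\ref{glz}) may depend on $(a,\theta)$. However, for a given strip it is bounded outside a set of parameters of arbitrarily small measure, and this is all we need. By (\ref{euler}), $|\log|L_a(it+z,\theta)||=O(1)$ for $|z-z_1|\leq R_1$, uniformly in $t$, $a\in I$ and $\theta$.

\bigskip\noindent{\it Proof of Theorem \ref{main2}(2).}
Let $R_3=z_1+A$, and take $\rho<A$. As $z_1\to\infty$ and then $\rho\to0$, the ratio $\log(R_2/R_1)/\log(R_3/R_1)$ tends to $\kappa_0=\delta/(\delta+A)$. Moreover
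$$\frac{\delta^*-\kappa_0\delta}{1-\kappa_0}=\delta^*-\frac{\delta(\delta-\delta^*)}A>b.$$
We can therefore choose $z_1,\rho,\epsilon$ and an exponent $\kappa$ allowed in Lemma \ref{three} such that
$$b':=\frac{\delta^*-\epsilon-\kappa\delta}{1-\kappa}>b.$$
Note that $b'<\delta$.

By Proposition \ref{large}, for all large $T$ there is a set of $(a,\theta)$ of measure $\gg1$ on which $(t,a,\theta)$ is large for a set of $t\in[T/2,3T]$ of measure $\gg T$. After removing a small part of this set, we may assume that (\ref{glz}) holds on it with a fixed constant. For each of these large triples, Lemma \ref{three} with $M=CT^\delta$ gives $\gg T^{b'}$ zeros of $L_a(\cdot,\theta)$ in the disc $|s-z_1-it|<R_3$. This disc lies in $\Re(s)>-A$. Each zero is counted for a set of $t$ of measure at most $2R_3$. Hence $N_{a,\theta}(A,4T)\gg T^{1+b'}$, which proves (2). $\square$

\bigskip\noindent{\it Proof of Theorem \ref{main2}(1).}
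We may assume $3\epsilon<\delta^*$. Say that $t\in[T/2,3T]$ is {\it good} for $a$ if $(t,a,\theta)$ is large for some $\theta$. Consider the set of $a\in I$ such that, for infinitely many $T\in2^{\mathbb N}$, the good $t$ have measure at least $c'T$. By Proposition \ref{large} and Fatou's lemma, if $c'$ is small then this set occupies a fixed positive proportion of every interval $J\subset I$. By Lebesgue's density theorem it has full measure. Fix $a$ in this set, and fix $\omega>0$.

Let $R_3$ be a large constant, to be chosen in terms of $\omega$ and $\epsilon$. Discard a set of $\theta$ of measure at most $\omega$, outside which (\ref{glz}) is uniform in $\Re(s)\geq-R_3$. Let $t$ be good, and let $\Theta$ be the set of remaining $\theta$ for which $L_a(\cdot,\theta)$ has at most $T^{\delta^*-3\epsilon}$ zeros in $|s-z_1-it|<R_3$. We claim that $|\Theta|\leq\omega$ for large $T$.

Suppose otherwise. Let $f_j(\theta)$ be the Taylor coefficients of $L_a(\cdot,\theta)$ at $z_1+it$. For $|\Im\theta|\leq1$ we have $|\chi_\theta(\gamma)|\leq e^{\ell(\gamma)}$. As $z_1>\delta+3$, the $f_j$ are holomorphic, periodic and uniformly bounded on this strip. Given any $R'$, Lemma \ref{three} shows that if $R_3$ is large enough, then
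$$|f_j|\leq\exp(T^{\delta^*-2\epsilon})(R')^{-j}\quad\text{on }\Theta.$$
Apply the two-constants theorem in $0<\Im\theta<1$ to bound $f_j$ on $\Im\theta=\frac12$, and then the three lines theorem in $-1<\Im\theta<\frac12$. We find $\omega'>0$, depending only on $\omega$, such that
$$|f_j(\theta)|\leq C\exp(T^{\delta^*-2\epsilon})(R')^{-\omega'j}\quad\text{for all real }\theta.$$
Choose $R'$ with $(R')^{\omega'}\geq2R_2$, and $R_3$ accordingly. Then no triple $(t,a,\theta)$ is large, which contradicts the choice of $t$ and proves the claim.

By Markov's inequality, for each of our values of $T$ and all $\theta$ outside a set of measure $3\omega$, at least half of the good $t$ have more than $T^{\delta^*-3\epsilon}$ zeros in their disc. Hence
$$N_{a,\theta}(R_3,4T)\gg T^{1+\delta^*-3\epsilon}.$$
By Fatou's lemma, this happens for infinitely many $T$, for all $\theta$ outside a set of measure $3\omega$. Since $\omega$, $\epsilon$ and $I$ are arbitrary, (1) is proved, and with it Theorem \ref{main1}. $\square$

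\bigskip\noindent{\it Proof of Corollary \ref{scalar}.}
Let $\gamma\in\Gamma_a$ act on $\R^{1,d}\oplus\C$ by $\gamma\oplus\chi_\theta(\gamma)$. This defines a Schottky group $\Gamma\supset\Gamma_0$ acting on $\hh^{d+2}$, with the same lengths and the same limit set as $\Gamma_a$. Each holonomy acquires the eigenvalues $\chi_\theta(\gamma)^{\pm1}$. Expanding the two new factors of the determinant in (\ref{euler}) gives
$$Z_\Gamma(s)=\prod_{j,k\geq0}L_a\big(s+j+k,\ (j-k)\theta\big).$$
All factors are entire, and the product converges locally uniformly on $\C$. One factor is $L_a(s+1,\theta)$, so
$$N_X(A+1,T)\geq N_{a,\theta}(A,T).$$
For (1), take $p=1$ and $a$ large in Theorem \ref{main2}(1). For (2), we may assume $\epsilon<\delta_0$. Take $A=\epsilon$ in Theorem \ref{main2}(2), with $p$ large and then $I$ far to the right. We can then choose $b>\delta-\epsilon$. By Fatou's lemma, a set of $(a,\theta)$ of positive measure satisfies the lower bound for arbitrarily large $T$. $\square$

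\bigskip
We close with two remarks. Both parameters are needed in our proof. The imaginary part of $a$ penalizes $g$ and $g^{-1}$ alike, and that of $\theta$ compensates for $g$ only. This is why the results concern $L$-functions in the first place, and why two more dimensions are needed for the scalar Laplacian.

The extra dimensions are also essential to the method. They store coordinates in the manner of a finite unitary dilation, and this produces the term $k_0q_0$ of Lemma \ref{fine}, in which $k_0$ takes its minimal value on a very large set of words. We know of no deformation of a hyperbolic surface with this property. Our argument therefore leaves open the fractal Weyl conjecture for surfaces, as well as the conjecture of \cite{JN1} that their resonances accumulate on the line $\Re(s)=\delta_0/2$.

\end{document}
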